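\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\evensidemargin\oddsidemargin

\newtheorem*{THEO}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Pro}[Lem]{Proposition}
\newtheorem{Cor}[Lem]{Corollary}
\theoremstyle{definition}
\newtheorem*{Rem}{Remark}
\newtheorem*{Frem}{Final Remark}
\numberwithin{equation}{section}

\def\a{\alpha}
\def\EE{{\mathbb{E}}}
\def\pb{{\mathbb{P}}}
\def\rl{{\mathbb{R}}}
\def\ZZ{{\mathbb{Z}}}
\def\elaw{\stackrel{d}{=}}
\def\eps{\varepsilon}
\def\ii{{\rm i}}
\def\ee{{\bf e}}
\def\lbd{\lambda}
\def\lcr{\left[}
\def\rcr{\right]}
\def\lpa{\left(}
\def\rpa{\right)}
\def\Un{{\bf 1}}

\begin{document}

\title[Hitting times for L\'evy processes]{Hitting times for general real L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We associate with every real L\'evy process $X$ which hits points a downward skip-free L\'evy process $Y$, in such a way that the hitting time of any point by $X$ has the law of the passage time of $Y$ at an independent negative level. For stable processes this is the multiplicative identity of Simon and of Letemplier and Simon. No scaling, symmetry or regularity is assumed here. It follows that the inverse local times of L\'evy processes are exactly those of spectrally one-sided ones. We prove the same identity for first passage times and ladder processes, and we construct the random level explicitly in the spectrally positive case.
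\end{abstract}

\maketitle

\section{A subordination identity in law}

Consider a real L\'evy process $\{X_t,\, t\ge 0\}$ issued from the origin, with $\EE[e^{\ii\xi X_t}]=e^{-t\Psi(\xi)}$, and put
$$\tau_x\,=\,\inf\{t>0,\; X_t=x\},\qquad g_q(x)\,=\,\EE\lcr e^{-q\tau_x}\rcr,\qquad x\in\rl,\; q>0.$$
We say that $X$ hits points if $\pb[\tau_x<\infty]>0$ for some $x\neq 0$. Compound Poisson processes are treated in Proposition \ref{CP}. Until then, $X$ hits points and is not compound Poisson. We will use the following classical facts, which go back to Kesten and Bretagnolle (see Sections 41 and 43 in \cite{S}, or Sections I.3 and II.5 in \cite{B}). The capacity of a point
\begin{equation}\label{Cap}
c(q)\;=\;q\int_\rl g_q(x)\,dx
\end{equation}
is positive and finite, the function $u_q=g_q/c(q)$ is a lower semicontinuous density of the measure $\int_0^\infty e^{-qt}\,\pb[X_t\in dx]\,dt$, and
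\begin{equation}\label{Res}
u_p(x)-u_q(x)\;=\;(q-p)\,(u_p*u_q)(x),\qquad x\in\rl,\; p,q>0.
\end{equation}

When $X$ is $\a$-stable with $1<\a<2$ and has no negative jumps, Simon \cite{Si} discovered the independent factorization
\begin{equation}\label{Stable}
\tau_1\;\elaw\; U\times Z,
\end{equation}
where $\EE[e^{-qZ}]=e^{-q^{1/\a}}$ and $U$ has an elementary density. He deduced series expansions for the density of $\tau_1$, one of which was due to Peskir \cite{Pe}. A different factorization had been found by Yano, Yano and Yor \cite{YYY} in the symmetric stable case. Later, Kuznetsov, Kyprianou, Pardo and Watson \cite{KKPW} computed the Mellin transform of $\tau_1$ for two-sided stable processes, and Letemplier and Simon \cite{LS} extended (\ref{Stable}) to all strictly stable processes with index $\a>1$. This is the most general identity of this type known to us. All these results rest on self-similarity. Without it, one has Doney's double Laplace transform for spectrally positive processes \cite{Do}, and spectral formul\ae\ or sharp estimates for some classes of symmetric processes \cite{JK, GR}.

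The right-hand side of (\ref{Stable}) can be read without reference to scaling: it is the time needed by a spectrally positive stable process to reach the independent level $-U^{1/\a}$. We show that in this form the identity holds for every L\'evy process.

\begin{THEO}
The function
$$\Phi(q)\;=\;\int_0^q\frac{dr}{c(r)}$$
is an increasing homeomorphism of $[0,\infty)$, and its inverse $\psi$ is the Laplace exponent of a L\'evy process $Y$ with no negative jumps: $\EE[e^{-\lbd Y_t}]=e^{t\psi(\lbd)}$. Set $\sigma_y=\inf\{t>0,\; Y_t<-y\}$ and $\sigma_\infty=\infty$. For every $x\neq 0$ there exists a random variable $V_x\in(0,\infty]$, independent of $Y$ and unique in law, such that
\begin{equation}\label{Main}
\tau_x\;\elaw\;\sigma_{V_x}.
\end{equation}
\end{THEO}

Thus $Y$ depends on $X$ only through $c$, and it serves for all $x$, of either sign. We will see in Section 4 that (\ref{Main}) reduces to (\ref{Stable}) in the stable case.

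As in \cite{Si}, the task is to show that $g_q(x)$ is completely monotone in the variable $\lbd=\Phi(q)$. There this was done by a contour integral, which is not available in general. We first prove a positivity property of the Wiener-Hopf factors of a random walk, and then apply it to the trace of $X$ on a fine lattice.

For a finite measure $\nu$ on $\rl$, we write $\vert\nu\vert$ for its mass, $\nu\{x\}$ for its atom at $x$, and $\nu^+,\nu^-$ for its restrictions to $(0,\infty)$ and $(-\infty,0)$. Let $\delta$ be the Dirac mass at zero and let $\mu$ be a finite positive measure on $\rl\setminus\{0\}$ with mass $m>0$. For $w>m$, define
$$R_w=\sum_{n\ge 0}\frac{\mu^{*n}}{w^{n+1}},\qquad N_w=\sum_{n\ge 1}\frac{\mu^{*n}}{n w^n},\qquad A_w^\pm=\delta-\exp(-N_w^\pm),\qquad z(w)=\frac{e^{N_w\{0\}}}{w},$$
the exponential of a measure being taken for the convolution product. The Spitzer-Baxter identity (Chapter XVIII.3 in \cite{F}) states that $A_w^+$ and $A_w^-$ are the defective laws of the first strict ascending and descending ladder heights of the killed random walk with step law $\mu/w$. In particular they are positive measures, carried by $(0,\infty)$ and $(-\infty,0)$, with mass at most $m/w$. Moreover
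\begin{equation}\label{Dz}
(\log z)'(w)\;=\;-R_w\{0\},
\end{equation}
so that $z$ is a decreasing bijection from $(m,\infty)$ onto some interval $(0,z_*)$. The usual expansions of fluctuation theory are in powers of $1/w$. The key point is that they keep non-negative coefficients when rewritten in powers of $z$.

\begin{Lem}\label{Walk}
Set $a_1=\mu$ and $a_n=\sum_{k=1}^{n-1}a_k^+*a_{n-k}^-$ for $n\ge 2$. For every $w>m$ one has, with $z=z(w)$,
\begin{equation}\label{Series}
A_w^\pm\;=\;\sum_{n\ge 1}z^n a_n^\pm\qquad\mbox{and}\qquad w\;=\;\frac1z\,+\,\sum_{n\ge 1}a_{n+1}\{0\}\,z^n.
\end{equation}
Furthermore, for every $x\neq 0$ there are numbers $v_n(x)\ge 0$, not depending on $w$, such that
\begin{equation}\label{Ratio}
\frac{R_w\{x\}}{R_w\{0\}}\;=\;\sum_{n\ge 1}v_n(x)\,z^n.
\end{equation}
\end{Lem}

\begin{proof}
We drop the index $w$ in $A_w^\pm$. From $\delta-\mu/w=\exp(-N_w)$ we get
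$$z\,(w\delta-\mu)\;=\;(\delta-A^+)*(\delta-A^-).$$
Restricting to the two half-lines and to the origin gives
\begin{equation}\label{Fix}
A^\pm\;=\;(z\mu+A^+*A^-)^\pm\qquad\mbox{and}\qquad zw\;=\;1+(A^+*A^-)\{0\}.
\end{equation}
The partial sums $B_k^\pm=\sum_{n\le k}z^na_n^\pm$ satisfy $B_0^\pm=0$ and $B_{k+1}^\pm\le(z\mu+B_k^+*B_k^-)^\pm$, whence $B_k^\pm\le A^\pm$ by induction. They increase to measures $B^\pm\le A^\pm$, and $B^\pm=(z\mu+B^+*B^-)^\pm$ by the definition of $a_n$. The positive measures $\Delta^\pm=A^\pm-B^\pm$ therefore solve
$$\Delta^\pm\;=\;(\Delta^+*A^-+B^+*\Delta^-)^\pm.$$
Adding the masses of these two equations yields
$$\vert\Delta^+\vert+\vert\Delta^-\vert\;\le\;\frac mw\lpa\vert\Delta^+\vert+\vert\Delta^-\vert\rpa,$$
so that $\Delta^\pm=0$. This proves the first formula in (\ref{Series}). The second one follows by inserting it into the second equation of (\ref{Fix}).

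Next, $N_w^\pm=\sum_{k\ge 1}(A^\pm)^{*k}/k$, as is seen by comparing Laplace transforms. Hence for $x\neq 0$ we have $N_w\{x\}=\sum_{n\ge 1}b_n(x)z^n$ for all $z\in(0,z_*)$, with coefficients $b_n(x)\ge 0$ not depending on $w$. The derivative of $N_w\{x\}$ in $w$ is $-R_w\{x\}$, and (\ref{Dz}) gives (\ref{Ratio}) with $v_n(x)=nb_n(x)$.
\end{proof}

We now return to $X$. The next lemma is essentially known, and we include its short proof because it covers at once the cases where $0$ is regular and irregular for itself.

\begin{Lem}\label{Reg}
For all $p,\eps>0$, the set $\{y,\; 0<\vert y\vert<\eps,\; g_p(y)>1-\eps\}$ contains a non-empty open interval. Moreover, {\rm (\ref{Res})} remains true at $x=0$ if on its left-hand side $u_p(0)$ and $u_q(0)$ are replaced by $1/c(p)$ and $1/c(q)$.
\end{Lem}

\begin{proof}
Choose $x\neq 0$ with $g_p(x)>0$ and, for $n>1/\vert x\vert$, let $D_n$ be the entrance time of $X$ into $[x-1/n,x+1/n]$. By quasi-left-continuity, $D_n\uparrow\tau_x$ a.s. The L\'evy measure has at most countably many atoms and the resolvent measure has none, so that by the compensation formula a.s.\ no jump of $X$ lands on $x$. Hence $X_{D_n}\neq x$ a.s.\ on $\{D_n<\infty\}$, and the strong Markov property gives
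$$g_p(x)\;\le\;\EE\lcr e^{-pD_n}\rcr\,\sup_{y\neq 0}g_p(y).$$
Letting $n\to\infty$, we find points $x_n\neq 0$ with $g_p(x_n)\to 1$. Then $\tau_{x_n}\to 0$ in probability. This implies $x_n\to 0$, by right-continuity of the paths, and $g_q(x_n)\to 1$ for every $q>0$. The first claim follows by lower semicontinuity. For the second one, take $x=x_n$ in (\ref{Res}) and let $n\to\infty$, noting that $u_p*u_q$ is continuous since both factors are bounded and integrable.
\end{proof}

From now on we redefine $g_q(0)=1$ and $u_q(0)=1/c(q)$. Equation (\ref{Res}) still holds everywhere, and at $x=0$ it shows that $c$ is continuous. The strong Markov property gives
\begin{equation}\label{Super}
u_q(x+y)\;\ge\;u_q(x)\,g_q(y),\qquad x,y\in\rl.
\end{equation}

Fix $p>0$. For $h>0$, consider the successive visits of $X$ to distinct points of $h\ZZ$:
$$\eta_0=0,\qquad\eta_{n+1}=\inf\{t>\eta_n,\; X_t\in h\ZZ\setminus\{X_{\eta_n}\}\}.$$
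If $\ee$ is an independent exponential time with rate $p$, then $\{X_{\eta_n},\;\eta_n<\ee\}$ is a killed random walk with step law $\nu_h(dx)=\EE[e^{-p\eta_1};\,X_{\eta_1}\in dx]$. Since $\eta_1>0$ a.s., we have $\vert\nu_h\vert<1$ and $\eta_n\to\infty$ a.s. By Lemma \ref{Reg}, $\nu_h\neq 0$ when $h$ is small, which we assume. The walk visits exactly those points of $h\ZZ$ which $X$ visits before $\ee$, so that its Green measure $G_h=\sum_{n\ge 0}\nu_h^{*n}$ satisfies $G_h\{x\}=g_p(x)\,G_h\{0\}$ on $h\ZZ$. Set
$$w_h=\frac{c(p)\,G_h\{0\}}{h},\qquad\mu_h=w_h\nu_h,$$
and for $r\ge 0$ let $R^h_r$ be the measure $R_w$ built from $\mu=\mu_h$ and $w=w_h+r$. This normalization is chosen so that
\begin{equation}\label{Exact}
R_0^h\;=\;\frac{G_h}{w_h}\;=\;h\sum_{x\in h\ZZ}u_p(x)\,\delta_x.
\end{equation}
Observe that $R_r^h\le R_0^h$, and in particular $h^{-1}R_r^h\{0\}\le 1/c(p)$.

\begin{Lem}\label{Latt}
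For every $r\ge 0$, as $h\to 0$ the measure $R_r^h$ converges weakly to $u_{p+r}(x)\,dx$, and
$$\sup_{x\in h\ZZ}\left\vert h^{-1}R_r^h\{x\}-u_{p+r}(x)\right\vert\;\to\;0.$$
\end{Lem}

\begin{proof}
Put $f_h(x)=u_p(h\lfloor x/h\rfloor)$ and fix $\eps\in(0,1)$. By Lemma \ref{Reg}, for $h$ small there is a half-open interval $J$ of length $h$ on which $g_p>1-\eps$. Its translates by $h\ZZ$ partition $\rl$, and (\ref{Super}) gives
$$(1-\eps)\int_\rl f_h\;\le\;\sum_{x\in h\ZZ}\int_J u_p(x+y)\,dy\;=\;\int_\rl u_p.$$
Hence $\limsup\int f_h\le\int u_p$. On the other hand, $\int\max(u_p-f_h,0)\to 0$ by lower semicontinuity and dominated convergence. It follows that $f_h\to u_p$ in $L^1$, and also in $L^2$ because these functions are bounded by $1/c(p)$.

Denote Fourier transforms by a hat and set $F_h=\widehat{R_0^h}\,\Un_{[-\pi/h,\pi/h]}$ and $F=\widehat{u_p}=1/(p+\Psi)$. By (\ref{Exact}),
$$\widehat{f_h}(\xi)\;=\;\widehat{R_0^h}(\xi)\,\frac{e^{\ii h\xi}-1}{\ii h\xi},$$
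so that $F_h\to F$ pointwise. Parseval's formula gives $\Vert F_h\Vert_2^2=2\pi\Vert f_h\Vert_2^2\to\Vert F\Vert_2^2$. Moreover $\widehat{R_0^h}=1/(w_h-\widehat{\mu_h})$ and $F$ have positive real parts, and
$$\widehat{R_r^h}\;=\;\frac{\widehat{R_0^h}}{1+r\widehat{R_0^h}}\;\longrightarrow\;\frac{F}{1+rF}\;=\;\widehat{u_{p+r}}$$
pointwise. This is the weak convergence. For $x\in h\ZZ$, Fourier inversion together with (\ref{Exact}) and (\ref{Res}) yields
\begin{eqnarray*}
h^{-1}R_r^h\{x\}&=&u_p(x)\,-\,\frac{r}{2\pi}\int_\rl e^{-\ii\xi x}\,\frac{F_h^2}{1+rF_h}\,d\xi,\\
u_{p+r}(x)&=&u_p(x)\,-\,\frac{r}{2\pi}\int_\rl e^{-\ii\xi x}\,\frac{F^2}{1+rF}\,d\xi.
\end{eqnarray*}
The function $F_h^2/(1+rF_h)$ is bounded in modulus by $\vert F_h\vert^2$, which converges to $\vert F\vert^2$ pointwise and in integral. By the generalized dominated convergence theorem it tends to $F^2/(1+rF)$ in $L^1$, and the lemma follows.
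\end{proof}

Recall that a Bernstein function is a non-negative function on $(0,\infty)$ whose derivative is completely monotone. Both Bernstein and completely monotone functions are closed under finite pointwise limits, see Chapters 1 and 3 in \cite{SSV}.

\begin{proof}[Proof of the Theorem]
We keep $p>0$ fixed and apply Lemma \ref{Walk} to $\mu_h$. By Lemma \ref{Latt} and bounded convergence,
$$\Lambda_h(r):=\int_0^r h^{-1}R_s^h\{0\}\,ds\;\longrightarrow\;\Lambda(r):=\int_p^{p+r}\frac{dq}{c(q)},\qquad r\ge 0.$$
Setting $z_h=z(w_h)$, we get from (\ref{Dz})
\begin{equation}\label{Zh}
z(w_h+r)\;=\;z_h\,e^{-h\Lambda_h(r)}.
\end{equation}
Hence $\Lambda_h(\infty)=\infty$. We also have $\Lambda(\infty)=\infty$, because $c(q)/q$ is non-increasing by (\ref{Cap}). So $\Lambda_h$ and $\Lambda$ are increasing homeomorphisms of $[0,\infty)$, and $\chi_h=\Lambda_h^{-1}$ converges pointwise to $\chi=\Lambda^{-1}$, which is of class $C^1$.

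We first show that $\chi'$ is a Bernstein function. By (\ref{Zh}) and the second formula in (\ref{Series}),
$$\chi_h(\lbd)\;=\;\frac{e^{h\lbd}-1}{z_h}\,+\,\sum_{n\ge 1}a_{n+1}\{0\}\,z_h^n\,(e^{-nh\lbd}-1).$$
Since $\chi_h(0)=0$, $\chi_h'(0)=c(p)>0$ and $\chi_h''\ge h^2/z_h$, the quantity $h^2/z_h\le 2\chi_h(1)$ stays bounded as $h\to 0$. Consequently
$$\tilde\chi_h(\lbd):=\chi_h(\lbd)\,-\,\frac{e^{h\lbd}-1-h\lbd-h^2\lbd^2/2}{z_h}\;=\;\chi_h(\lbd)+O(h)\;\longrightarrow\;\chi(\lbd)$$
for every $\lbd\ge 0$. Now $\tilde\chi_h'(0)>0$ and $\tilde\chi_h''$ is completely monotone, so that $\tilde\chi_h'$ is a Bernstein function. By convexity $\tilde\chi_h'\to\chi'$ on $(0,\infty)$, and the claim follows.

From $c(p+r)=\chi'(\Lambda(r))$ and $\Lambda'(r)=1/c(p+r)$ we obtain
\begin{equation}\label{Square}
(c^2)'(p+r)\;=\;2\chi''(\Lambda(r)),\qquad r>0,
\end{equation}
which is non-increasing in $r$. As $p$ is arbitrary, the positive function $c^2$ is concave on $(0,\infty)$. Therefore $c(q)\ge c(1)\sqrt q$ for $q\le 1$, so that $\Phi$ is finite and is an increasing homeomorphism of $[0,\infty)$. Its inverse satisfies
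\begin{equation}\label{Shift}
\psi(\Phi(p)+\lbd)\;=\;p+\chi(\lbd),\qquad\lbd\ge 0.
\end{equation}
Thus $\psi''$ is completely monotone on $(\Phi(p),\infty)$ for every $p>0$, and $\psi'=c\circ\psi$ is a Bernstein function. Integrating its L\'evy-Khintchine representation, we find
\begin{equation}\label{LK}
\psi(\lbd)\;=\;b\lbd\,+\,a\lbd^2\,+\,\int_0^\infty(e^{-\lbd y}-1+\lbd y)\,\Pi(dy)
\end{equation}
with $a,b\ge 0$ and $\int_0^\infty(y\wedge y^2)\,\Pi(dy)<\infty$. This is the Laplace exponent of a non-zero L\'evy process $Y$ with no negative jumps and $\EE[Y_1]=-b\le 0$. By Theorem VII.1 in \cite{B}, $\{\sigma_y,\,y\ge 0\}$ is a subordinator with $\EE[e^{-q\sigma_y}]=e^{-y\Phi(q)}$.

Finally, fix $x\neq 0$ and let $h\to 0$ along the sequence $\vert x\vert/k$, $k\ge 1$, so that $x\in h\ZZ$. By (\ref{Ratio}) and (\ref{Zh}),
$$\frac{R_r^h\{x\}}{R_r^h\{0\}}\;=\;Q_h(\Lambda_h(r)),\qquad\mbox{where}\quad Q_h(\lbd)=\sum_{n\ge 1}v_n(x)\,z_h^n\,e^{-nh\lbd}$$
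is completely monotone. The ratio on the left is non-increasing in $r$ and converges to the continuous function $r\mapsto g_{p+r}(x)$ by Lemma \ref{Latt}, so the convergence is locally uniform. Taking $r=\chi_h(\lbd)$ gives $Q_h(\lbd)\to g_{p+\chi(\lbd)}(x)$. By (\ref{Shift}), the function $\lbd\mapsto g_{\psi(\lbd)}(x)$ is completely monotone on $(\Phi(p),\infty)$ for every $p>0$, hence on $(0,\infty)$. It is bounded by one, and it vanishes at infinity since $\tau_x>0$ a.s. Bernstein's theorem provides a unique law on $(0,\infty]$ such that
\begin{equation}\label{LapV}
\EE\lcr e^{-\lbd V_x}\rcr\;=\;g_{\psi(\lbd)}(x)\;=\;\psi'(\lbd)\,u_{\psi(\lbd)}(x),\qquad\lbd>0.
\end{equation}
If $V_x$ is independent of $Y$, then $\EE[e^{-q\sigma_{V_x}}]=\EE[e^{-\Phi(q)V_x}]$, so that (\ref{LapV}) is equivalent to (\ref{Main}).
\end{proof}

\begin{Rem}
The equations (\ref{Fix}) are a classical form of the Wiener-Hopf factorization. Their continuous counterparts are Vigon's {\em \'equations amicales} \cite{V}, and solving such equations by iteration is a known numerical method in queueing theory \cite{GJ}. What we use is that $w$ disappears from the first of them once $z$ is taken as the variable. For a walk on $\ZZ$, the number $1/z(w)$ is the Mahler measure of $w-\widehat\mu$, and the same change of variable is familiar in the study of mirror maps. The trace of a L\'evy process on a discrete set is also a standard object, see \cite{I} for a recent study of finite sets.
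\end{Rem}

\section{Inverse local times and a reflection formula}

Let $Y$ be any L\'evy process whose Laplace exponent is a non-zero function $\psi$ of the form (\ref{LK}), and let $\Phi=\psi^{-1}$. For $y>0$, its hitting time of $-y$ has Laplace transform $e^{-y\Phi(q)}$, and its resolvent density is
\begin{equation}\label{ResY}
u_q^Y(-y)\;=\;\Phi'(q)\,e^{-y\Phi(q)},
\end{equation}
see Corollary 8.9 in \cite{Ky}. The capacity of a point for $Y$ is hence $1/\Phi'(q)$. So the process $Y$ of the Theorem is the only process of the form (\ref{LK}) having the same function $c$ as $X$. This determines which functions $c$ can occur.

\begin{Cor}\label{Char}
A function $c$ is given by {\rm (\ref{Cap})} for some L\'evy process which hits points and is not compound Poisson if and only if $c=\psi'\circ\psi^{-1}$ for some non-zero $\psi$ of the form {\rm (\ref{LK})}. In this case, $c^2$ is a Bernstein function.
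\end{Cor}

\begin{proof}
The condition is necessary by the Theorem and sufficient by (\ref{ResY}). As in (\ref{Square}) we have $(c^2)'=2\psi''\circ\Phi$, which is completely monotone because $\psi''$ is so and $\Phi$ is a Bernstein function.
\end{proof}

\begin{Rem}
Suppose that $0$ is regular for itself. Then $c$ is the Laplace exponent of the inverse local time of $X$ at zero (Proposition V.4 in \cite{B}). This subordinator is strictly increasing, so that $c$ and $\psi'$ are unbounded. Hence $Y$ has unbounded variation, and it has a local time as well. We conclude that {\em the inverse local time of $X$ has the same law as that of the spectrally positive process $Y$.} The last assertion of Corollary \ref{Char} says that it is always a subordinator time-changed by an independent $(1/2)$-stable one. Brownian motion shows that the exponent $2$ cannot be increased.
\end{Rem}

The two processes are also linked through their resolvents and their ranges.

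\begin{Cor}
With the convention $u_q^Y(-\infty)=0$, one has
\begin{equation}\label{Refl}
u_q(x)\;=\;\EE\lcr u_q^Y(-V_x)\rcr,\qquad x\neq 0,\; q>0.
\end{equation}
Moreover, for every $t>0$ the sets $X([0,t])$ and $Y([0,t])$ have the same expected Lebesgue measure.
\end{Cor}

\begin{proof}
Multiply $g_q(x)=\EE[e^{-\Phi(q)V_x}]$ by $1/c(q)=\Phi'(q)$ and use (\ref{ResY}). The expected measure of $X([0,t])$ is $\int_\rl\pb[\tau_x\le t]\,dx$. This is a non-decreasing right-continuous function of $t$ with Laplace-Stieltjes transform $c(q)/q$, and the same holds for $Y$.
\end{proof}

\begin{Rem}
Since the law of $V_x$ does not depend on $q$, (\ref{Refl}) is a reflection principle in which the mirror image of $x$ is the random point $-V_x$. For $X=Y$ it should be compared with the weak reflection principle of Bayraktar and Nadtochiy \cite{BN}. They consider one-sided processes with a Gaussian component, and invert by a Bromwich integral the right-hand side of (\ref{LapV}), after integration in $x$ against a suitable test function. Formula (\ref{LapV}) shows that the inverse is given by a positive kernel.
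\end{Rem}

\section{Complements on ladder processes and first passage times}

In the spectrally positive stable case, the first passage time
$$T_x\;=\;\inf\{t>0,\; X_t>x\},\qquad x>0,$$
has a factorization with the same stable factor as in (\ref{Stable}), see Section 3 in \cite{Si}. This too is a general phenomenon. Suppose that $-X$ is not a subordinator, and let $\kappa(q,\theta)$ be the Laplace exponent of the ascending ladder process (time and height) of $X$. Killed subordinators are sent to infinity. We need two facts from Chapter VI in \cite{B}. If $S$ is the running supremum of $X$ and $\ee$ is as above, then $\EE[e^{-\theta S_\ee}]=\kappa(p,0)/\kappa(p,\theta)$. Moreover, Fristedt's formula implies
\begin{equation}\label{Fri}
\partial_q\log\kappa(q,\theta)\;=\;\int_0^\infty e^{-\theta x}u_q(x)\,dx,\qquad q>0,\;\theta\ge 0.
\end{equation}

\begin{Pro}\label{Ladder}
The function $K(\lbd,\theta)=\kappa(\psi(\lbd),\theta)$ is the Laplace exponent of a possibly killed bivariate subordinator $(\ell,H)$. If the latter is taken independent of $Y$, the ascending ladder process of $X$ has the law of $\{(\sigma_{\ell_s},H_s),\,s\ge 0\}$. Furthermore, on $(0,\infty)^2$,
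\begin{equation}\label{Harm}
\pb[V_x\in dy]\,dx\;=\;y\int_0^\infty\pb[\ell_s\in dy,\,H_s\in dx]\,\frac{ds}{s}\cdot
\end{equation}
\end{Pro}

\begin{proof}
Fix $p>0$ and keep the notation of Section 1, with $\mu=\mu_h$. For $r,\theta\ge 0$ set
$$\kappa_h(r,\theta)\;=\;1-\int e^{-\theta x}A^+_{w_h+r}(dx)\;=\;\exp\lpa-\int e^{-\theta x}N^+_{w_h+r}(dx)\rpa.$$
Then $\partial_r\log\kappa_h(r,\theta)=\int_{(0,\infty)}e^{-\theta x}R_r^h(dx)$, which is at most $\vert R_0^h\vert$. By Lemma \ref{Latt}, bounded convergence and (\ref{Fri}),
\begin{equation}\label{K1}
\frac{\kappa_h(r,\theta)}{\kappa_h(0,\theta)}\;\longrightarrow\;\frac{\kappa(p+r,\theta)}{\kappa(p,\theta)}\cdot
\end{equation}

Decomposing along ladder epochs, we have $\kappa_h(0,0)/\kappa_h(0,\theta)=\EE[e^{-\theta M_h}]$, where $M_h$ is the maximum of the killed walk with step law $\nu_h$. It is the largest point of $h\ZZ$ visited by $X$ before $\ee$, so that $M_h\le S_\ee$. Conversely, let $x,\eps>0$ and let $J$ be an interval as in Lemma \ref{Reg}. When $h$ is smaller than its length, $X_{T_x}+J$ contains a point of $h\ZZ$ on $\{T_x<\infty\}$. This point exceeds $x-\eps$, and the strong Markov property at $T_x$ gives
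$$\pb[M_h>x-\eps]\;\ge\;(1-\eps)\,\pb[T_x<\ee]\;=\;(1-\eps)\,\pb[S_\ee>x].$$
Therefore $M_h\to S_\ee$ in law. Together with (\ref{K1}) this yields
$$\frac{\kappa_h(r,\theta)}{\kappa_h(0,0)}\;\longrightarrow\;\frac{\kappa(p+r,\theta)}{\kappa(p,0)},$$
locally uniformly in $r$ by monotonicity. Taking $r=\chi_h(\lbd)$ and using (\ref{Series}), (\ref{Zh}) and (\ref{Shift}), we get
$$\frac{1}{\kappa_h(0,0)}\lpa 1-\sum_{n\ge 1}z_h^n\int e^{-nh\lbd-\theta x}\,a_n^+(dx)\rpa\;\longrightarrow\;\frac{K(\Phi(p)+\lbd,\theta)}{\kappa(p,0)},\qquad\lbd,\theta\ge 0.$$
The left-hand side is the Laplace exponent of a killed bivariate compound Poisson subordinator, and $K$ is continuous on $[0,\infty)^2$. By the continuity theorem, for every $s>0$ the function $e^{-sK(\Phi(p)+\lbd,\theta)}$ is the Laplace transform of a sub-probability measure on $[0,\infty)^2$. Letting $p\to 0$, the same is true of $e^{-sK(\lbd,\theta)}$. These measures form a weakly continuous convolution semigroup, which defines $(\ell,H)$. The process $(\sigma_\ell,H)$ is then a bivariate subordinator with exponent $K(\Phi(q),\theta)=\kappa(q,\theta)$.

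For $\lbd,\theta>0$, (\ref{LapV}) and (\ref{Fri}) give
$$\int_0^\infty e^{-\theta x}\,\EE\lcr e^{-\lbd V_x}\rcr dx\;=\;\frac{\partial_\lbd K(\lbd,\theta)}{K(\lbd,\theta)}\;=\;\int_0^\infty\EE\lcr\ell_s\,e^{-\lbd\ell_s-\theta H_s};\,\ell_s<\infty\rcr\frac{ds}{s},$$
because the last expectation equals $s\,e^{-sK}\partial_\lbd K$. This proves (\ref{Harm}).
\end{proof}

\begin{Cor}\label{Pass}
For $x>0$, set $\gamma_x=\inf\{s>0,\;H_s>x\}$ and $W_x=\ell_{\gamma_x}$. With the convention $X_\infty=\infty$,
$$(T_x,\,X_{T_x})\;\elaw\;(\sigma_{W_x},\,H_{\gamma_x}).$$
\end{Cor}

\begin{proof}
The pair $(T_x,X_{T_x})$ is a.s.\ the value of the ladder process at the first instant when its second coordinate exceeds $x$. It remains to apply Proposition \ref{Ladder}.
\end{proof}

\section{Some explicit cases}

We begin with spectrally positive processes. Here $Y=X$, so that (\ref{Main}) relates the upward and downward hitting times of one and the same process, as in \cite{Si}. The random level can be read off the L\'evy measure.

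\begin{Pro}
Suppose that $X$ has no negative jumps, is not a pure drift, and has Laplace exponent {\rm (\ref{LK})}. Then $Y\elaw X$. One can take for $(\ell,H)$ the subordinator with killing rate $b$, drift $(a,a)$, and jumps $(vy,(1-v)y)$ arriving with intensity $y\,\Pi(dy)\,dv$ on $(0,\infty)\times(0,1)$. For every $x>0$,
$$V_{-x}=x\qquad\mbox{and}\qquad V_x\;\elaw\;\ell_{\gamma_x}+H_{\gamma_x}-x.$$
\end{Pro}

\begin{proof}
That $Y\elaw X$ and $V_{-x}=x$ follows from the beginning of Section 2. By Theorem VII.4 in \cite{B}, for a suitable normalization of local time $\kappa(q,\theta)=(q-\psi(\theta))/(\Phi(q)-\theta)$. Hence
$$K(\lbd,\theta)=\frac{\psi(\lbd)-\psi(\theta)}{\lbd-\theta}=b+a(\lbd+\theta)+\int_0^\infty\!\!\int_0^1\lpa 1-e^{-\lbd vy-\theta(1-v)y}\rpa dv\;y\,\Pi(dy),$$
which identifies $(\ell,H)$.

Next, $\tau_x\ge T_x$ a.s. If $0$ is regular for $(0,\infty)$, this follows from the strong Markov property at $\tau_x$. Otherwise $S$ is a step process, and $\tau_x<T_x$ would require a jump of $X$ landing on $x$, which was excluded in the proof of Lemma \ref{Reg}. After $T_x$ the process has to go down by $X_{T_x}-x$ to reach $x$, as in \cite{Do, Si}. By Corollary \ref{Pass},
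$$\EE\lcr e^{-q\tau_x}\rcr\;=\;\EE\lcr e^{-qT_x-\Phi(q)(X_{T_x}-x)}\rcr\;=\;\EE\lcr e^{-\Phi(q)(\ell_{\gamma_x}+H_{\gamma_x}-x)}\rcr,$$
and we conclude by (\ref{LapV}).
\end{proof}

This particular bivariate subordinator is well known in the theory of L\'evy trees, see Chapter 3 in \cite{DL}. Proposition \ref{Ladder} provides its analogue for processes with jumps of both signs.

\medskip

Let us next recover (\ref{Stable}). Take $\Psi(\xi)=\xi^\a e^{-\ii\pi\a(\rho-1/2)}$ for $\xi>0$, with $1<\a<2$ and $1-1/\a\le\rho<1/\a$. Scaling gives $g_q(x)=g_1(q^{1/\a}x)$, so that $c(q)=c(1)q^{1-1/\a}$ and $\Phi(q)=kq^{1/\a}$ with $k=\a/c(1)$. Hence $\sigma_y\elaw(ky)^\a Z$, and (\ref{Main}) is (\ref{Stable}) with $U=(kV_1)^\a$. By (\ref{LapV}) we have $\EE[e^{-\lbd kV_1}]=c(1)u_1(\lbd)$, and rotating the line of integration onto the negative imaginary axis gives
$$u_1(\lbd)\;=\;\frac1\pi\,{\rm Re}\int_0^\infty\frac{e^{-\ii\lbd\xi}\,d\xi}{1+\Psi(\xi)}\;=\;\frac{\sin\pi\a\rho}{\pi}\int_0^\infty\frac{e^{-\lbd s}\,s^\a\,ds}{s^{2\a}+2s^\a\cos\pi\a\rho+1}\cdot$$
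So the density of $U$ is proportional to $t^{1/\a}/(t^2+2t\cos\pi\a\rho+1)$. This is the identity of \cite{LS}, and for $\rho=1-1/\a$ it is the main theorem of \cite{Si}. In the same way Corollary \ref{Pass} reads $T_1\elaw(kW_1)^\a\times Z$, which in this stable setting also follows from Rogers' theorem on completely monotone Wiener-Hopf factors \cite{R}.

\medskip

Here is an example with jumps of both signs and no scaling. Let $X$ be a Brownian motion with symmetric exponential jumps, $\Psi(\xi)=\xi^2+\beta^2\xi^2/(1+\xi^2)$ with $\beta>0$, and set $\omega=\sqrt{1+\beta^2}$. Then $(1+\xi^2)(q+\Psi(\xi))=(\xi^2+r_1^2)(\xi^2+r_2^2)$, where $r_1,r_2>0$ satisfy $r_1r_2=\sqrt q$ and $(r_1+r_2)^2=(1+\sqrt q)^2+\beta^2$. Fourier inversion gives $u_q(0)=(1+r_1r_2)/(2r_1r_2(r_1+r_2))$, whence
$$\Phi(q)=\sqrt{(1+\sqrt q)^2+\beta^2}-\omega\qquad\mbox{and}\qquad\psi(\lbd)=\lpa\sqrt{(\lbd+\omega)^2-\beta^2}-1\rpa^2.$$
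From $\psi'(0)=0$ and $\psi''(\lbd)=2+2\beta^2((\lbd+\omega)^2-\beta^2)^{-3/2}$ we read the characteristics of $Y$:
$$b=0,\qquad a=1,\qquad\Pi(dy)=2\beta\,e^{-\omega y}I_1(\beta y)\,\frac{dy}{y},$$
with $I_1$ the modified Bessel function. Since $\kappa(q,\theta)=(\theta+r_1)(\theta+r_2)/(\theta+1)$, we also have
$$K(\lbd,\theta)\;=\;\lbd+\theta+\omega-1-\frac{\lbd+\omega-\sqrt{(\lbd+\omega)^2-\beta^2}}{1+\theta}\cdot$$
Thus the subordinator $(\ell,H)$ in (\ref{Harm}) has drift $(1,1)$ and L\'evy measure $\frac12\Pi(dy)\,e^{-x}dx$.

\medskip

It remains to treat compound Poisson processes, where Lebesgue measure is replaced by counting measure and the levels become integers.

\begin{Pro}\label{CP}
Let $X$ be a non-zero compound Poisson process. There exists a compound Poisson process $Y$ on $\ZZ$, whose negative jumps all equal $-1$, with the following property. For every $x\neq 0$ there is an independent random variable $V_x\in\{1,2,\ldots,\infty\}$ such that $\tau_x\elaw\sigma_{V_x}$, where now $\sigma_n=\inf\{t>0,\;Y_t=-n\}$.
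\end{Pro}

\begin{proof}
Apply Lemma \ref{Walk} to the L\'evy measure $\mu$ of $X$. The $q$-resolvent measure is $R_{m+q}$, so that $\EE[e^{-q\tau_x}]=R_{m+q}\{x\}/R_{m+q}\{0\}$. By (\ref{Fix}) we have $zw\le 2$, and $z_*$ is finite. Set $\Phi(q)=\log(z_*/z(m+q))$. By monotone convergence the second formula in (\ref{Series}) persists at $(w,z)=(m,z_*)$, and the inverse of $\Phi$ is therefore
$$\psi(\lbd)\;=\;\frac{e^\lbd-1}{z_*}\,+\,\sum_{n\ge 1}a_{n+1}\{0\}\,z_*^n\,(e^{-n\lbd}-1).$$
This is the Laplace exponent of a process $Y$ of the required kind, and optional stopping gives $\EE[e^{-q\sigma_n}]=e^{-n\Phi(q)}$. By (\ref{Ratio}),
$$\EE\lcr e^{-q\tau_x}\rcr\;=\;\sum_{n\ge 1}v_n(x)\,z_*^n\,e^{-n\Phi(q)}.$$
Letting $q\to 0$ shows that $\sum v_n(x)z_*^n\le 1$. We take $\pb[V_x=n]=v_n(x)z_*^n$ and put the remaining mass at infinity.
\end{proof}

As $\ZZ^d$ is isomorphic to a subgroup of $\rl$, this proposition also covers the hitting times of points by any continuous-time random walk on $\ZZ^d$.

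\begin{Frem}
The Theorem and Proposition \ref{CP} exhaust the real L\'evy processes which hit points. Among the processes with a given capacity $c$, no larger common factor than $\sigma$ can be extracted, because $V_x$ is deterministic when $X=Y$ and $x<0$. Nor can points and half-lines be replaced by general sets: for standard Brownian motion and the set $\{-1,1\}$, the random level would have Laplace transform $1/\cosh\lbd$, which is not convex. On the other hand, our identities hold only in law. We do not know how to build $Y$ and $V_x$ from the path of $X$ in general.
\end{Frem}

\end{document}
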